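\documentclass[nofootinbib,preprintnumbers]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\title{Bounding a singly produced vector-like top partner with the $tW$ decays of its exotic companion at the LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A vector-like top partner $T$ that mixes with the up quark can be produced with a light jet and searched for in the fully hadronic $tH$ channel. In the $(X,T)$ doublet, for which this search was proposed, the same mixing also produces the charge $5/3$ state $X\to tW$. We prove, at leading order and for narrow states, that the $tH$ rate is at most $0.37$ times the $tW$ rate for masses above 700~GeV, and at most $0.26$ times above 1.8~TeV. The bound holds for any mixing with the three generations and uses only the valence ordering of the parton densities. Published $tW$ searches then give $\sigma(pp\to Tj)\,BR(T\to tH)<1.8$~fb at 1.8~TeV, or $2.3$~fb from fully hadronic data alone, if their quoted efficiencies carry over to $X$ production. The direct $tH$ limits of 2026 interpolate to 4--7~fb at this mass. When $X$ decays mostly to $tW$, the same data restrict the mixing with the up quark to about $0.02$.
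\end{abstract}

\maketitle

\section{Introduction}

Vector-like quarks \cite{delAguila} appear in many attempts to explain the mass of the Higgs boson, and the Large Hadron Collider (LHC) has searched for them since its first run. Pair production now excludes doublets decaying to the top quark up to about 1.6~TeV \cite{ATLASpair,CMSpair}. Heavier states are best sought in single production, which is large if they mix with the valence quarks, even weakly \cite{Atre,Buchkremer}.

Beauceron, Cacciapaglia, Deandrea and Ruiz-\'Alvarez \cite{BCDR} proposed to look for $pp\to Tj$, $T\to tH$, in the fully hadronic final state. They used a doublet $(X,T)$ mixing with the first and third generations, and found $S/\sqrt{S+B}=3.2\pm0.6$ for $M_T=734$~GeV and $\sigma(Tj)=200$~fb, with 20~fb$^{-1}$ at 8~TeV. The channel has since been explored with resolved \cite{CMSresolved} and boosted \cite{ATLAShad,CMStH} jets, and with leptons \cite{CMStHlep,ATLAScomb}. The 2026 CMS combination \cite{CMStH} sets limits on the $tH$ rate that run from 23~fb at 1~TeV to 1~fb at 3~TeV.

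The other member of the doublet has been studied separately \cite{Cacciapaglia2012}. Its large single production rate is known from numerical work \cite{Atre,Buchkremer}, and Liu, Hu and Li \cite{Liu} have projected the future reach of same-sign leptons for the same mixing pattern. CMS has searched for $tW$ resonances \cite{CMShad,CMScomb,CMSnew}, interpreting the results in terms of excited or vector-like bottom quarks.

In this work we connect the two channels by an inequality, and use it to constrain the signal of \cite{BCDR} with $tW$ data. The idea comes from neutrino scattering, where Llewellyn Smith \cite{LS} related neutral and charged current rates on an isoscalar target. Here the target is a proton, the outgoing fermion is heavy and the boson propagators matter, so that an inequality takes the place of his identity. To our knowledge neither the inequality nor the resulting limits have appeared before. No simulation is used: every number follows from the formulae below and from published values.

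\section{The model}
\label{sec:model}

We add to the Standard Model one vector-like doublet of hypercharge $7/6$ and mass $M$, with arbitrary Yukawa couplings to $u_R$, $c_R$, $t_R$. We first recall its couplings \cite{Cacciapaglia2011,Handbook}. The state $X$ does not mix and has mass $M$. The charge $2/3$ mass matrix is
\begin{equation}
{\cal M}=\begin{pmatrix}\tilde m&0\\ x^T&M\end{pmatrix}
=V_L\,{\rm diag}(m_u,m_c,m_t,M_T)\,V_R^\dagger\,.
\end{equation}
Let $r_\alpha=(V_R)_{4\alpha}$ and $l_\alpha=(V_L)_{4\alpha}$, with $\alpha=u,c,t,T$. The fourth column of ${\cal M}$ gives $l_\alpha=r_\alpha m_\alpha/M$. Unitarity then yields $\sum_\alpha|r_\alpha|^2=1$ and $\sum_\alpha m_\alpha^2|r_\alpha|^2=M^2$, so that
\begin{equation}
|r_T|\le1\,,\qquad M_T\ge M\,.
\label{eq:order}
\end{equation}
The couplings to the standard quarks $u_i$ are, exactly in the mixing,
\begin{eqnarray}
{\cal L}&=&\frac{g}{\sqrt2}\,r_i\,W^+_\mu\bar X\gamma^\mu\Big(P_R+\frac{m_i}{M}P_L\Big)u_i
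-\frac{g}{2c_W}\,r_T^*r_i\,Z_\mu\bar T\gamma^\mu\Big(P_R+\frac{2M_Tm_i}{M^2}P_L\Big)u_i\nonumber\\
&&+\,\frac{H}{v}\,r_T^*r_i\,\bar T\,(M_TP_R+m_iP_L)\,u_i+h.c.
\label{eq:L}
\end{eqnarray}
Throughout we take $M\ge700$~GeV, $s_W^2=0.23$, $m_Z=91.2$~GeV, $m_W=c_Wm_Z$, $m_H=125$~GeV, $m_t=172.5$~GeV and $v=246$~GeV. The other quarks are massless.

The standard two-body widths \cite{Handbook} can be written as
\begin{equation}
\Gamma(X\to tW)=\frac{M^3|r_t|^2}{16\pi v^2}F_W\,,\qquad
\Gamma(T\to tZ,\,tH)=\frac{M_T^3|r_Tr_t|^2}{32\pi v^2}F_{Z,H}\,.
\label{eq:widths}
\end{equation}
We define $(a,w)=(m_t^2,m_W^2)/M^2$, $(a',z,h)=(m_t^2,m_Z^2,m_H^2)/M_T^2$ and $\rho=M_T^2/M^2$. With $\lambda(p,q)=(1-p-q)^2-4pq$ and $K(p,q)=(1-p)^2+q(1+p)-2q^2$,
\begin{eqnarray}
F_W&=&\lambda^{1/2}(a,w)\,\big[(1+a)K(a,w)-12aw\big]\,,\nonumber\\
F_Z&=&\lambda^{1/2}(a',z)\,\big[(1+4a'\rho^2)K(a',z)-24a'z\rho\big]\,,\\
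F_H&=&\lambda^{1/2}(a',h)\,\big[1-h+6a'+a'(a'-h)\big]\,.\nonumber
\end{eqnarray}
For decays to $u$ or $c$ one replaces $r_t$ by $r_{u,c}$ and sets $a=a'=0$. We call the resulting factors $F^0$.

The branching ratios depend on the flavour structure through $\zeta=|r_t|^2/\sum_{i=u,c,t}|r_i|^2$. Their quotient is
\begin{equation}
R(\zeta)=\frac{BR(T\to tH)}{BR(X\to tW)}
=\frac{F_H}{F_W}\;\frac{\zeta F_W+(1-\zeta)F_W^0}{\zeta(F_H+F_Z)+(1-\zeta)(F_H^0+F_Z^0)}\,.
\end{equation}
A ratio of positive linear functions is monotonic, so it is enough to bound $R(0)$ and $R(1)$. We use $a'\le a\le0.061$, $w\le0.3a$, $z\le0.3a'$, $h<a'$ and $\rho\ge1$.
\begin{itemize}
\item For $q\le0.3p$ and $p\le0.061$ one has $\lambda(p,q)\ge1-2.6p\ge(1-1.4p)^2$.
\item The bracket in $F_W$ equals $(1-a)(1-a^2)+w[(1+a)^2-2w(1+a)-12a]$, and the last term is positive. Hence $F_W\ge(1-1.4a)(1-1.07a)\ge1-2.5a$. Also $F_W^0=1-3w^2+2w^3\le1$.
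\item Since $\rho K(a',z)>6z$, the bracket in $F_Z$ is at least $K(a',z)\ge(1-a')^2$. Hence $F_Z\ge1-3.4a'$.
\item From $\lambda^{1/2}(a',h)\le1-a'-h$ we get $F_H\le(1-h)(1-h+5a')+a'(a'-h)(1-h-a')-6a'^2\le(1-h)(1+5a')$.
\item $F_H^0+F_Z^0=2-2h+h^2-3z^2+2z^3\ge2(1-h)$, because $m_H^4>3m_Z^4$.
\end{itemize}
It follows that $R(0)\le(1+5a)/(2-5a)$ and $R(1)\le(1+5a')/(2+1.6a')$. The first bound is the larger, so for every choice of the mixing
\begin{equation}
BR(T\to tH)\le\frac{1+5a}{2-5a}\;BR(X\to tW)\,.
\label{eq:BR}
\end{equation}

\section{Production}
\label{sec:prod}

We consider $pp\to Tj$ and $pp\to Xj$, with charge conjugates included and $j$ a $u$, $d$, $s$ or $c$ jet. One incoming quark turns into the heavy state by exchanging a $Z$ or a $W$ with a spectator from the other proton. We work at leading order and keep these $t$-channel terms. Annihilation graphs and identical-quark interference lack the forward peak, and change the hadronic rates at relative order $(m_Z^2/M^2)\ln(M^2/m_Z^2)$ or less. We also neglect CKM mixing with the third generation.

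Let $\Delta=\hat s-M^2$, and let $G$ be the product of the two chiral couplings. For the exchange of a boson $V$ with virtuality $Q^2\in[0,\Delta]$,
\begin{equation}
\frac{d\hat\sigma}{dQ^2}=\frac{G^2}{16\pi\hat s^2(Q^2+m_V^2)^2}\times
\begin{cases}\hat s\,\Delta&\text{equal helicities,}\\ (\hat s-Q^2)(\Delta-Q^2)&\text{opposite helicities.}\end{cases}
\label{eq:dsigma}
\end{equation}
Setting $Q^2=m_V^2y$, the two cases lead to the integrals
\begin{equation}
S_V=\int_0^{\Delta/m_V^2}\frac{dy}{(1+y)^2}\,,\qquad
O_V=\int_0^{\Delta/m_V^2}\frac{dy}{(1+y)^2}\Big(1-\frac{m_V^2y}{\Delta}\Big)\Big(1-\frac{m_V^2y}{\hat s}\Big)\,.
\end{equation}
We write $k=c_W^2$ and $\sigma_0=g^4\Delta/(64\pi m_W^2\hat s)$. The squared $Z$ charges of the spectators are
\begin{equation}
L_u=\big(\tfrac12-\tfrac23s_W^2\big)^2,\quad R_u=\tfrac49s_W^4,\quad
L_d=\big(\tfrac12-\tfrac13s_W^2\big)^2,\quad R_d=\tfrac19s_W^4\,,
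\end{equation}
with sums $G_u=L_u+R_u=0.14369$ and $G_d=L_d+R_d=0.18509$.

By Eq.~(\ref{eq:L}) the converting quark is right-handed. In units of $|r_i|^2\sigma_0$, it produces an $X$ with cross section $O_W$ on $u,c$, with cross section $S_W$ on $\bar d,\bar s$, and not at all on the other spectators. For $M_T=M$, and in units of $|r_Tr_i|^2\sigma_0/k$, it produces a $T$ with cross section $L_qO_Z+R_qS_Z$ on a quark $q$ and $L_qS_Z+R_qO_Z$ on an antiquark. A converting antiquark follows by charge conjugation.

The parton densities enter through $A=|r_u|^2f_u+|r_c|^2f_c$ for the converting quark, through $U=f_u+f_c$ and $D=f_d+f_s$ for the spectator, and through their conjugates. Besides positivity, we assume only that for $x\ge M^2/s$
\begin{equation}
A\ge\bar A\,,\qquad U-\bar U\ge\max(0,\,D-\bar D)\,.
\label{eq:pdf}
\end{equation}
For a symmetric strange and charm sea, this says that the valence up density is non-negative and is at least as large as the valence down density. That is the familiar pattern of the proton (see for instance \cite{CT18}). Under this assumption we now show that
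\begin{equation}
\sigma(pp\to Tj)\le\frac{2G_d}{c_W^2}\,\sigma(pp\to Xj)\,,\qquad \frac{2G_d}{c_W^2}=0.481\,.
\label{eq:prod}
\end{equation}

\begin{itemize}

\item {\it Step 1: the mass splitting.} At fixed $\hat s$, both the integrand of Eq.~(\ref{eq:dsigma}) and its range decrease as the heavy mass grows. By Eq.~(\ref{eq:order}), setting $M_T=M$ and $|r_T|=1$ can only increase $\sigma(Tj)$. We make this replacement.

\item {\it Step 2: the propagators.} Let $\delta=\Delta/m_Z^2$, $\eta=\Delta/\hat s$ and $\xi=y/\delta$. Denote by $\langle\cdot\rangle$ the average over $0\le y\le\delta$ with weight $(1+y)^{-2}$, and put $\mu=\langle\xi\rangle$. The weight decreases, so $\mu\le1/2$. Restricting the $W$ integrals to $y\le\delta$ gives
\begin{equation}
S_W\ge S_Z\,,\qquad O_Z\le(1-\mu)S_Z\,,\qquad
O_W\ge\big\langle(1-k\xi)(1-k\eta\xi)\big\rangle S_Z\ge(1-k\mu-k\eta\mu)S_Z\,.
\label{eq:SO}
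\end{equation}
To control the last term, note that $\eta\mu=\langle y\rangle/(M^2/m_Z^2+\delta)$ and
\begin{equation}
\langle y\rangle=\Big(1+\frac1\delta\Big)\ln(1+\delta)-1\le\ln(1+\delta)\le\frac{56.5+\delta}{25}\,.
\end{equation}
The final step is the tangent to the logarithm at $\delta=24$. Since $M^2/m_Z^2>58$, we obtain $\eta\mu\le1/25$.

\item {\it Step 3: three partonic inequalities.} For all $\hat s$,
\begin{eqnarray}
(L_u+L_d)O_Z+(R_u+R_d)S_Z&\le&2G_d\,O_W\,,\label{eq:A}\\
G_u(O_Z+S_Z)&\le&2G_d\,O_W\,,\label{eq:B}\\
G_d(O_Z+S_Z)&\le&2G_d\,S_W\,.\label{eq:C}
\end{eqnarray}
The third follows from $O_Z\le S_Z\le S_W$. For the first two, Step 2 gives $2G_dO_W/S_Z\ge0.3587-0.2851\mu$. Divided by $S_Z$, their left-hand sides are at most $0.3288-0.2993\mu$ and $0.2874-0.1436\mu$. Both lie below $0.3587-0.2851\mu$ at $\mu=0$ and at $\mu=1/2$, and therefore in between.

\item {\it Step 4: the proton.} The converting partons consist of a quark alone, with weight $A-\bar A$, and of a quark plus an antiquark, with weight $\bar A$. The spectators split into the five combinations of Table~\ref{tab:rays}, whose weights add up to the densities $U,\bar U,D,\bar D$. By Eq.~(\ref{eq:pdf}) all these weights are non-negative. In each of the ten cases the $T$ entry is at most $2G_d$ times the $X$ entry, by the inequalities listed in the table. Summing with the weights and integrating over both momentum fractions proves Eq.~(\ref{eq:prod}).

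\end{itemize}

\begin{table}[tb]
\centering
\begin{tabular}{l|l||c|c|c||c|c|c}
\multicolumn{2}{c||}{Spectator}&\multicolumn{3}{c||}{Converting quark}&\multicolumn{3}{c}{Quark plus antiquark}\\
Type&Weight&$T$&$X$&Eq.&$T$&$X$&Eq.\\ \hline
$u$&$U-\bar U-(D-\bar D)_+$&$L_uO_Z+R_uS_Z$&$O_W$&(\ref{eq:A})&$G_u\Sigma$&$O_W$&(\ref{eq:B})\\
$u+d$&$(D-\bar D)_+$&$(L_u+L_d)O_Z+(R_u+R_d)S_Z$&$O_W$&(\ref{eq:A})&$(G_u+G_d)\Sigma$&$O_W+S_W$&(\ref{eq:B}), (\ref{eq:C})\\
$u+\bar u$&$\bar U$&$G_u\Sigma$&$O_W$&(\ref{eq:B})&$2G_u\Sigma$&$2O_W$&(\ref{eq:B})\\
$d+\bar d$&$\min(D,\bar D)$&$G_d\Sigma$&$S_W$&(\ref{eq:C})&$2G_d\Sigma$&$2S_W$&(\ref{eq:C})\\
$\bar d$&$(\bar D-D)_+$&$L_dS_Z+R_dO_Z$&$S_W$&(\ref{eq:C})&$G_d\Sigma$&$S_W$&(\ref{eq:C})\\
\end{tabular}
\caption{Partonic cross sections in units of $\sigma_0/k$ for $T$ and $\sigma_0$ for $X$, with $\Sigma=O_Z+S_Z$ and $(p)_+=\max(p,0)$.}
\label{tab:rays}
\end{table}

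The proof works at fixed momentum fractions, so it holds at any collider energy and for any common factorisation scale. The constant is approached by a purely down-type sea at large $\hat s$ and small mixing. It therefore cannot be lowered without more information on the proton.

Published rates provide a rough check. Ref.~\cite{FuksShao} gives $\sigma(Tj)=99$~fb at leading order for 1.6~TeV and $\sqrt s=13$~TeV. Its coupling $\kappa_T=0.07$, in the convention of \cite{Buchkremer}, corresponds to $|r_Tr_u|^2\simeq2\kappa_T^2$, so the rate is 10~pb per unit squared mixing. Ref.~\cite{Liu} gives 236 and 108~fb for $X$ at 1.5 and 2~TeV, with $\sqrt s=14$~TeV and $|r_u|^2=5.8\times10^{-3}$. Interpolation in $M/\sqrt s$ gives 28~pb in the same units. The ratio, about $0.36$, respects Eq.~(\ref{eq:prod}).

\section{Analysis}
\label{sec:analysis}

For narrow states we define $\sigma_{tH}=\sigma(Tj)\,BR(T\to tH)$ and $\sigma_{tW}=\sigma(Xj)\,BR(X\to tW)$. Equations (\ref{eq:BR}) and (\ref{eq:prod}) combine into our main result,
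\begin{equation}
\boxed{\;\sigma_{tH}\le C(M)\,\sigma_{tW}\,,\qquad C(M)=0.481\,\frac{M^2+5m_t^2}{2M^2-5m_t^2}\;}
\label{eq:main}
\end{equation}
in which no mixing parameter appears. The function $C$ decreases with $M$. It equals $0.370$, $0.269$, $0.258$ and $0.247$ at $0.7$, $1.4$, $1.8$ and $3$~TeV.

In the fully hadronic mode the $tW$ channel gains a further factor $BR(W\to q\bar q')/BR(H\to b\bar b)\simeq1.16$. The benchmark of \cite{BCDR} has $M=700$~GeV and 700 hadronic $tH$ events before cuts. It must therefore also contain more than 2100 hadronic $tW$ events, in a five-quark resonance at 700~GeV.

We now turn to data, concentrating on $M=1.8$~TeV, which lies beyond the pair production bounds. CMS has set 95\% confidence level limits on a quark $B\to tW$ of relative width below 5\%, produced with a light jet and a $b$ or a $t$ quark. They come from the fully hadronic channel \cite{CMShad} and from its combination with lepton plus jets \cite{CMScomb}. Neither search distinguishes $tW^+$ from $tW^-$. We therefore require $\Gamma_X/M\le5\%$, which also keeps $M_T$ within 3\% of $M$.

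Let $\epsilon$ be the ratio of the signal efficiency for $Xj$ to that of the CMS sample. The hadronic selection asks for two jets with $p_T>400$~GeV, $|\eta|<2.4$, $|\Delta y|<1.6$ and $\Delta\phi>\pi/2$, tagged as a top and a $W$. We examine its parts in turn, neglecting the transverse momentum of the resonance, which is of order $m_W$ for both signals.

\begin{itemize}

\item {\it Cuts on $p_T$, $\Delta y$ and $\Delta\phi$.} These are invariant under longitudinal boosts, and under the reversal $\hat n\to-\hat n$ of the top direction in the resonance frame. The decay distribution of a spin $1/2$ particle is a constant plus a term linear in $\hat n$, and the linear term cancels. The acceptance thus depends neither on the production mechanism nor on the polarisation of the resonance.

\item {\it Cut on $\eta$.} At 1.8~TeV the $\Delta y$ cut implies $p_T>650$~GeV, and keeps both pseudorapidities within $0.83$ of the resonance rapidity. An event can then fail only if that rapidity exceeds $1.57$ in modulus. This needs an incoming parton with $x>Me^{1.57}/\sqrt s=0.66$, where the densities are very small.

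\item {\it Tagging.} In both signals the $W$ is mostly longitudinal and the jet $p_T$ spectra coincide. The top is right-handed in $X$ decays and left-handed in the $B$ samples. CMS finds a slightly higher efficiency for right-handed couplings in both channels \cite{CMShad,CMScomb}.

\item {\it Additional jets.} Both signals have a recoiling light jet. The $B$ samples also contain a $b$ or $t$ quark, whose effect on the analysis CMS reports to be small \cite{CMShad}.

\end{itemize}

The first two points are parton-level derivations for the hadronic search. The last two, and the extension to lepton plus jets, rest on the CMS findings. Together they support $\epsilon\simeq1$ relative to the $B+b$ sample. We adopt this value as an assumption, and all the limits below scale as $1/\epsilon$. The busier $B+t$ sample gives a cautious alternative.

\begin{table}[tb]
\centering
\begin{tabular}{l|c|c|c|c}
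Data&$M$ (TeV)&$C(M)$&Limit on $\sigma_{tW}$ (fb)&Derived limit on $\sigma_{tH}$ (fb)\\ \hline
Fully hadronic \cite{CMShad}&1.4&0.269&27 (36)&7.3 (9.7)\\
Fully hadronic \cite{CMShad}&1.8&0.258&9 (12)&2.3 (3.1)\\
Combination \cite{CMScomb}&1.8&0.258&7 (10)&1.8 (2.6)\\
\end{tabular}
\caption{Observed 95\% confidence level limits at 13~TeV, using the efficiency of the $B+b$ sample, or of the $B+t$ sample in parentheses. Other masses follow by multiplying the published $tW$ curves by $C(M)$.}
\label{tab:limits}
\end{table}

A parameter point whose $\sigma_{tH}$ exceeds $C(M)$ times the $tW$ limit has, by Eq.~(\ref{eq:main}), a $tW$ rate above that limit, and is excluded. The results are collected in Table~\ref{tab:limits}. At $M=1.8$~TeV,
\begin{equation}
\sigma(pp\to Tj)\,BR(T\to tH)<1.8~{\rm fb}\,.
\label{eq:limit}
\end{equation}

For comparison, the two direct limits quoted from \cite{CMStH} interpolate at 1.8~TeV to $4.3$~fb with a power law and to $6.6$~fb with an exponential. Equation~(\ref{eq:limit}) is lower by a factor of $2.4$ to $3.7$, and even our most cautious entry at this mass, $3.1$~fb, is below both. These reference values are our interpolation, not tabulated points. We have not converted the ATLAS combination \cite{ATLAScomb}, which is given for third-generation benchmarks, to this model.

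The same limit applies to $tZ$. To first order in $a'$ one has $F_Z-F_H=4a'(\rho^2-2)+2h$, which is negative for the narrow states considered here ($\rho<1.06$). Hence $\sigma(Tj)\,BR(T\to tZ)<1.8$~fb, to be compared with the 15~fb obtained directly at this mass in \cite{CMStZ}.

Part of the gain in Eq.~(\ref{eq:limit}) appears to come from a favourable fluctuation, since \cite{CMShad} quotes an expected limit of 15~fb for an excited $b$ quark at 2~TeV. On the other hand, the newest $tW$ search \cite{CMSnew} reports limits two to three times stronger than the earlier ones across its mass range, $0.8$--$2$~TeV. A factor of two would bring Eq.~(\ref{eq:limit}) to $0.9$~fb. We do not count this as a result, because that search uses $b$-jet and forward-jet multiplicities, for which we have not assessed $\epsilon$.

Finally, the $tW$ limit constrains the mixing itself. Only this step needs an absolute cross section. At leading order $\sigma(Xj)$ depends essentially on $M/\sqrt s$ and decreases with it. The 108~fb of \cite{Liu} at $M/\sqrt s=2/14$ therefore underestimates the rate at $1.8/13$. About 5~fb of it is top-associated production, as estimated from Table~1 of \cite{CMSnew}. We thus take $\sigma(Xj)\gtrsim|r_u|^2\times17$~pb and find
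\begin{equation}
|r_u|\,\sqrt{BR(X\to tW)}\lesssim0.020\qquad(M=1.8~{\rm TeV})\,.
\label{eq:mix}
\end{equation}
The atomic parity violation bound of \cite{Cacciapaglia2011}, still in use in \cite{Liu}, is $|r_u|<0.078$; we have not refitted it. Equation~(\ref{eq:mix}) is stronger whenever $BR(X\to tW)>7\%$, and by a factor of 15 in $|r_u|^2$ when the decay to $tW$ dominates.

By Eq.~(\ref{eq:widths}), the width condition gives $|r_t|^2\le0.048\,BR(X\to tW)$ at this mass. The $Ztu$ coupling, of size $g|r_ur_t|/2c_W$, then yields
\begin{equation}
BR(t\to uZ)\simeq0.46\,|r_ur_t|^2\lesssim1\times10^{-5}\,.
\end{equation}
This is more than six times below the direct ATLAS limit of $6.6\times10^{-5}$, which was derived for a right-handed tensor coupling \cite{ATLASfcnc}.

QCD corrections lie outside our proof. They are about 20\% for single production \cite{FuksShao}. We expect them to cancel largely in Eq.~(\ref{eq:main}), because the two processes have the same colour flow and nearly the same kinematics.

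\section{Conclusions}

In the $(X,T)$ doublet, the $tH$ signal of a singly produced top partner always comes with a larger $tW$ signal. We have proved at leading order that the $tW$ rate is at least $2.7$ times the $tH$ rate above 700~GeV, and at least $3.8$ times above 1.8~TeV, for any mixing and any parton densities with the usual valence ordering. Under the stated assumption on efficiencies, existing $tW$ data limit the $tH$ rate to $1.8$~fb at 1.8~TeV, below the estimated reach of the latest direct search. They also tighten the bound on the first-generation mixing that drives the production.

These results concern a single narrow doublet, and do not replace direct $tH$ searches for other multiplets or for broad states. A $tH$ excess that violates Eq.~(\ref{eq:main}) would rule out this model as its origin. Adding an $Xj$ sample to the present $tW$ analyses would fix $\epsilon$ and turn our limits into experimental ones over their whole mass range.

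\begin{thebibliography}{99}

\bibitem{delAguila} F.~del Aguila and M.~J.~Bowick, Nucl.\ Phys.\ B {\bf 224} (1983) 107.

\bibitem{ATLASpair} ATLAS Collaboration, arXiv:2605.28538.

\bibitem{CMSpair} CMS Collaboration, arXiv:2611.14335.

\bibitem{Atre} A.~Atre, G.~Azuelos, M.~Carena, T.~Han, E.~Ozcan, J.~Santiago and G.~Unel, JHEP {\bf 1108} (2011) 080 [arXiv:1102.1987].

\bibitem{Buchkremer} M.~Buchkremer, G.~Cacciapaglia, A.~Deandrea and L.~Panizzi, Nucl.\ Phys.\ B {\bf 876} (2013) 376 [arXiv:1305.4172].

\bibitem{BCDR} S.~Beauceron, G.~Cacciapaglia, A.~Deandrea and J.~D.~Ruiz-\'Alvarez, Phys.\ Rev.\ D {\bf 90} (2014) 115008 [arXiv:1401.5979].

\bibitem{CMSresolved} CMS Collaboration, arXiv:2405.05071.

\bibitem{ATLAShad} ATLAS Collaboration, arXiv:2201.07045.

\bibitem{CMStH} CMS Collaboration, CMS-B2G-22-001, arXiv:2604.10729.

\bibitem{CMStHlep} CMS Collaboration, arXiv:2510.25874.

\bibitem{ATLAScomb} ATLAS Collaboration, arXiv:2408.08789.

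\bibitem{Cacciapaglia2012} G.~Cacciapaglia, A.~Deandrea, L.~Panizzi, S.~Perries and V.~Sordini, JHEP {\bf 1303} (2013) 004 [arXiv:1211.4034].

\bibitem{Liu} Y.-B.~Liu, B.~Hu and C.-Z.~Li, arXiv:2402.01248.

\bibitem{CMShad} CMS Collaboration, JHEP {\bf 2112} (2021) 106 [arXiv:2104.12853].

\bibitem{CMScomb} CMS Collaboration, JHEP {\bf 2204} (2022) 048 [arXiv:2111.10216].

\bibitem{CMSnew} CMS Collaboration, CMS-B2G-24-013, arXiv:2606.01423.

\bibitem{LS} C.~H.~Llewellyn Smith, Nucl.\ Phys.\ B {\bf 228} (1983) 205.

\bibitem{Cacciapaglia2011} G.~Cacciapaglia, A.~Deandrea, L.~Panizzi, N.~Gaur, D.~Harada and Y.~Okada, JHEP {\bf 1203} (2012) 070 [arXiv:1108.6329].

\bibitem{Handbook} J.~A.~Aguilar-Saavedra, R.~Benbrik, S.~Heinemeyer and M.~P\'erez-Victoria, Phys.\ Rev.\ D {\bf 88} (2013) 094010 [arXiv:1306.0572].

\bibitem{CT18} T.-J.~Hou {\it et al.}, Phys.\ Rev.\ D {\bf 103} (2021) 014013 [arXiv:1912.10053].

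\bibitem{FuksShao} B.~Fuks and H.-S.~Shao, Eur.\ Phys.\ J.\ C {\bf 77} (2017) 135 [arXiv:1610.04622].

\bibitem{CMStZ} CMS Collaboration, JHEP {\bf 2205} (2022) 093 [arXiv:2201.02227].

\bibitem{ATLASfcnc} ATLAS Collaboration, Phys.\ Rev.\ D {\bf 108} (2023) 032019 [arXiv:2301.11605].

\end{thebibliography}
\end{document}
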